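\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{The Calder\'on problem on the Sierpinski carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded nonnegative potential on the standard Sierpinski carpet is determined by the Dirichlet to Neumann map on the outer square. No smallness or regularity is assumed. On Sierpinski gaskets the corresponding statement is false. In place of complex geometrical optics, the proof uses boundary determinants of the Green's function, and a distortion theorem for nodal domains that comes from the energy at the conformal dimension.
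\end{abstract}
\maketitle

\section{Introduction}

The \textit{Calder\'on problem} [C] asks whether the inside of a medium can be recovered from measurements on its boundary. In its Schr\"odinger form, one knows the \textit{Dirichlet to Neumann map}
$$\Lambda_q:u|_{\partial\Omega}\mapsto\partial_nu|_{\partial\Omega},\qquad -\Delta u+qu=0\text{ in }\Omega,$$
and looks for $q$. In Euclidean domains the fundamental uniqueness theorems are those of [SU], [N], [AP] and [B]. They rest on solutions modelled on complex exponentials. The conductances of a finite planar network are determined only when the network is critical [CIM].

On fractals, attention has gone to the direct problem. Li and Strichartz [LS] computed the Dirichlet to Neumann map of a half Sierpinski gasket. Cao and Qiu [CQ] found Poisson formulas for half, upper and lower domains in the gaskets $\mathcal{SG}_l$, and called for methods that reach other boundary value problems and more general fractal domains. Gu and Qiu [GQ] treated graph-directed domains in p.c.f. sets. For the Sierpinski carpet, boundary values and boundary energies are studied in [HKu], [BKS], [KM] and [CC]. The inverse problem has been considered in Euclidean domains with fractal boundary [CHR]. We know of no uniqueness theorem in which the medium itself is a self-similar fractal.

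On gaskets there cannot be one. The finite ramification that makes the formulas of [CQ] explicit also hides the inside of every cell (Proposition 1.2). We show that on the carpet nothing is hidden.

Let $\SC\subset[0,1]^2$ be the standard Sierpinski carpet, $\mu$ its normalized Hausdorff measure, and $(\E,\F)$ the Dirichlet form of its Brownian motion [BB], [KZ], [BBKT]. Let $\partial\SC$ be the boundary of the unit square. Put $\E_q(u)=\E(u)+\int qu^2d\mu$. The Dirichlet to Neumann map is the quadratic form
$$\Lambda_q(\varphi)=\min\{\E_q(u):u\in\F,\ u|_{\partial\SC}=\varphi\}.$$

\textbf{Theorem 1.1.} \textit{Let $q_1,q_2\in L^\infty(\SC,\mu)$ be nonnegative. If $\Lambda_{q_1}=\Lambda_{q_2}$, then $q_1=q_2$ almost everywhere.}

Thus the killing rate of Brownian motion on the carpet is determined by its trace on the outer square. Nothing is measured on the holes. We do not treat sign-changing potentials or general conductivities, and we obtain no stability estimate.

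\textbf{Proposition 1.2.} \textit{On every domain in $\mathcal{SG}_l$ there are distinct positive bounded potentials with the same Dirichlet to Neumann map.}

\textit{Proof.} Take a cell inside the domain. The potential on the cell affects the rest of the domain only through the trace of its energy on the three vertices, which is a symmetric $3\times3$ matrix. A continuous map from a seven-dimensional open family of potentials to $\mathbb R^6$ is not injective. \hfill$\square$

\subsection{Preliminaries}

Throughout, $D$ is either $\SC$ or a \textit{domino}, that is, two copies of $\SC$ with a common side, carrying the sum of their energies. We write $\partial D$ for the boundary of the enclosing rectangle. We use the geodesic metric $d$, which is comparable to the Euclidean one, so balls are connected. A ball $B$ has radius $\rho$ unless stated otherwise. The letter $A$ denotes a large absolute constant, which may be increased finitely many times. Other constants may depend on the potentials.

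A \textit{potential} is bounded, nonnegative and not a.e. zero. Then $\E_q$ is a Hilbert norm on $\F\subset C(D)$, with a continuous positive reproducing kernel $G=G_q$. A \textit{solution} in an open set $O$ satisfies $\E_q(u,\varphi)=0$ for all $\varphi$ supported in $O$. This includes the Neumann condition on $O\cap\partial D$. The \textit{diffusion} is Brownian motion on $D$ killed at rate $q$. We use three groups of known facts.

\textbf{(P1)} The resistance satisfies $R(x,y)\asymp d(x,y)^\theta$ and $R(x,B(x,\rho)^c)\asymp\rho^\theta$ for some $\theta>0$; see [BB], [Ki]. Hence the diffusion started in $B$ hits any given point of $B$ before leaving $2B$ with probability at least $c$. This gives Harnack's inequality. Also, solutions satisfy $\operatorname{osc}_{\eps B}u\le C\eps^\theta\sup_B|u|$.

\textbf{(P2)} $D$ has no local cut points. More precisely:
\begin{itemize}
\item[(a)] For each $k$ there is $\eta>0$ such that any two continua in $3B$ of diameter at least $\rho/k$ are joined by $k$ curves in $4B$, of length at most $\rho/\eta$ and at mutual distance at least $\eta\rho$.
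\item[(b)] Two points of $2B\setminus B$ are joined by a curve of length at most $A\rho$ that avoids $A^{-1}B$.
\item[(c)] Every ball is linked to a fixed ball by a chain of $O(\log(2/\rho))$ Whitney balls of $D\setminus\partial D$.
\end{itemize}
Part (a) follows from the $n$-arc theorem [W] and Hausdorff compactness, since up to similarity there are finitely many local arrangements of cells. Parts (b) and (c) are read off from the cells.

\textbf{(P3)} Let $Q\in(1,2)$ be the Ahlfors regular conformal dimension of $\SC$. Murugan and Shimizu [MS, Theorems 1.1, 1.2, 1.5] construct symmetric, self-similar $Q$-energy measures $\mathfrak m\langle g\rangle$. They are local, obey the triangle inequality and the chain rule, and satisfy
$$\frac1{\mu(B)}\int_B|g-g_B|^Qd\mu\le C\,\mathfrak m\langle g\rangle(AB).$$
Every pair $B\subset2B$ has a continuous cutoff function of $Q$-energy at most $C$. No power of $\rho$ appears because the scaling factor is $1$ at this exponent; see [BK] and [WWZ, Section 2.2]. These statements pass to a domino by folding $\SC$ onto two adjacent cells.

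\subsection{The organization of the paper}

Section 2 bounds products of solutions that belong to two different potentials. It starts from the positivity of circular minors, known for networks from [CIM] and [F]. Section 3 studies solutions with many parallel nodal domains. The use of planarity there is in the spirit of [BCD] and [BCG].

Section 4 constructs a kernel that solves one equation in $x$ and the other in $y$ off the diagonal. Continuation of such a mixed kernel is used, by different means, in recent work on the Euclidean and Riemannian problems [X1], [X2]. Our discrete parameter plane imitates the plane of complex frequencies in [N] and [AP].

Section 5 shows that equality of boundary data survives a cut along a line of symmetry. Section 6 repeats such cuts to prove Theorem 1.1.

\section{Boundary determinants}

In this section a potential may also be a finite measure. For lists $X,Y$ of equal length put $[X|Y]=\det G(x_i,y_j)$. Juxtaposition denotes concatenation. A superscript $S$ indicates a Dirichlet condition on the finite set $S$. A pair $\alpha=(P,Z)$, with $P=(a_i)_{i=1}^N$ and $Z=(z_i)_{i=1}^N$, is \textit{circular} if $a_1,\dots,a_N,z_N,\dots,z_1$ are distinct points of $\partial D$ in counterclockwise order.

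\textbf{Lemma 2.1.} \textit{If $(P,Z)$ is circular and $S$ misses $P\cup Z$, then $0<[P|Z]^S\le[P|Z]$.}

\textit{Proof.} We first show $[P|Z]\ge0$ whenever the form is positive definite, even if the potential has a negative atom. Suppose $[P|Z]\ne0$, and let $u=\sum c_iG(a_i,\cdot)$ have sign $(-1)^j$ at $z_j$. A component $O$ of $\{u\neq0\}$ contains a pole with $c_iu(a_i)>0$, since $u1_O$ has positive energy. Join each $z_j$ to such a pole inside its component. Consecutive curves are disjoint, so by planarity the $j$th curve ends at $a_j$. Thus $c_j$ has sign $(-1)^j$. It follows that $G(P,Z)^{-1}$ has weakly alternating signs. Cramer's rule and induction give $[P|Z]>0$.

For $s>0$, the kernel $G+sG(\cdot,x)G(x,\cdot)$ belongs to a positive definite form with a negative atom at $x$. Its minor is $[P|Z]+sw(x)$ for some $w(x)$, so $w\ge0$. The derivative of $[P|Z]$ when a measure $\nu$ is added to the potential is $-\int w\,d\nu$. Hence the minor decreases as the potential increases.

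Finally, join $a_i$ to $z_i$ by disjoint arcs avoiding $S$. Let the potential tend to $+\infty$ on $S$ and outside thin neighborhoods of these arcs. The limiting matrix is diagonal with positive entries. \hfill$\square$

Define
$$G^\alpha(x,y)=\frac{[xP|yZ]}{[P|Z]},\qquad f(x)=G^\alpha(x,x).$$
The function $G^\alpha(x,\cdot)$ has poles in $\{x\}\cup P$ and vanishes on $Z$. Schur's formula gives $[SP|SZ]=[S|S][P|Z]^S$. With Lemma 2.1 and Hadamard's inequality, we get $f>0$ off $P\cup Z$ and
\begin{equation}
0\le\frac{[SP|SZ]}{[P|Z]}\le C^{|S|},\qquad \frac{[xSP|xSZ]}{[P|Z]}\le[S|S]^{\{x\}}f(x)\le C^{|S|}f(x).
\end{equation}
In particular,
\begin{equation}
0\le f(x)f(y)-G^\alpha(x,y)G^\alpha(y,x)\le R(x,y)f(y).
\end{equation}
We also use Fredholm's formulas:
\begin{equation}
[X|Y]_{q+\nu}=\frac{\D_{X,Y}(\nu)}{\D_{\emptyset,\emptyset}(\nu)},\qquad \D_{X,Y}(\nu)=\sum_{k\ge0}\frac1{k!}\int_{D^k}[SX|SY]_q\,d\nu^k(S).
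\end{equation}

Now let $q_1,q_2$ be potentials whose kernels $G_1,G_2$ agree on $\Sigma\times\Sigma$, where $\Sigma\subset\partial D$. For a circular pair in $\Sigma$ put
$$\Phi^\alpha(x,y)=G_1(x,Z)\,G(P,Z)^{-1}\,G_2(P,y).$$
Note that $\Phi^\alpha(x,z)=G_1(x,z)$ for $z\in Z$.

\textbf{Lemma 2.2.} \textit{Let $|P^*|=|Z^*|+1$ and $v(y)=[P^*|yZ^*]_{q_2}$. Let $\alpha=(P,Z)$ and $\alpha'=(P',Z')$ be distinct circular pairs in $\Sigma$, each obtained from $(P^*,Z^*)$ by deleting a point of $P^*$ or adding a point to $Z^*$. Then
$$\Phi^\alpha(x,y)-\Phi^{\alpha'}(x,y)=u(x)v(y),\qquad \sup_{x\in D}|u(x)v(x)|\le C,$$
where $u$ is a $q_1$-solution off $Z\cup Z'$ and $C$ depends only on $q_1,q_2$.}

\textit{Proof.} Put $X=P\cap P'$, $Y=Z\cup Z'$ and $\pi=[P|Z][P'|Z']$. The three-term Pl\"ucker relation gives the factorization, with $u(x)=\pm[xX|Y]_{q_1}/\pi$.

Fix $x$ and base (2.3) at $q_2$. Put $a(\nu)=\D_{xX,Y}(\nu)$ and $b(\nu)=\D_{P^*,xZ^*}(\nu)$. The same relation, for the single potential $q_2+\nu$, reads
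$$ab=\pm\big(\D_{xP,xZ}\D_{P',Z'}-\D_{xP',xZ'}\D_{P,Z}\big).$$
So (2.1) gives $|a(\nu)b(\nu)|\le Ce^{C\|\nu\|}\pi$ for all complex measures $\nu$.

Take $\nu=\sum_{s\in S}\zeta_s\delta_s$. Then $a$ and $b$ are affine in each $\zeta_s$. The Mahler measure of a polynomial is the geometric mean of its modulus on the unit torus. It is multiplicative. For a polynomial affine in each variable it dominates every coefficient, by Jensen's formula and induction. Hence
$$\big|[SxX|SY]_{q_2}\big|\,|b(0)|\le C^{|S|+1}\pi.$$
Summing the series (2.3) with $\nu=(q_1-q_2)\mu$ gives $|a(\nu)b(0)|\le C\pi$. Since $\D_{\emptyset,\emptyset}(\nu)$ is a fixed positive number, this is the claim. \hfill$\square$

\section{Solutions with parallel nodal domains}

Fix points $p_1,p_2,p_3\in\partial D$ in counterclockwise order and short open arcs $I_l\ni p_l$ of $\partial D$. Let $I=I_1\cup I_2\cup I_3$. Constants may depend on the $p_l$, but not on the lengths of the arcs. A ball is \textit{clear} if its dilation by a large absolute constant misses $I$. This constant may increase from one statement to the next.

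\subsection{Fans}

\textbf{Definition 3.1.} \textit{Let $P\subset I$ be a finite subset of an arc $W\subset\partial D$. A function $v=\sum_{a\in P}c_aG(a,\cdot)$ is a fan of width $N$ if:}
\begin{itemize}
\item \textit{its values on $P$ change sign at most $N$ times along $W$;}
\item \textit{it has alternating signs at points $y_0,\dots,y_N\in I\setminus W$, listed clockwise, and all but at most one of these lie in arcs $I_l$ containing no pole.}
\end{itemize}

By Lemma 2.1, $[P|\cdot Z]$ is a fan of width $N$ whenever $P,Z\subset I$, $|P|=|Z|+1=N+1$, and no $I_l$ meets both sets.

Let $v$ be a fan. Every component of $\{|v|>s\}$, $s\ge0$, contains a pole. Join $y_j$ to a pole by a curve $\gamma_j$ in $\{v\ne0\}$. By planarity, the poles at which $v\neq0$ form exactly $N+1$ consecutive blocks of constant sign, and $\gamma_j$ ends in block $j$. Give a point the \textit{label} $j$ if it is joined to block $j$ within $\{v\ne0\}$.

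The set $\Omega_j$ of such points lies between $\gamma_{j-1}$ and $\gamma_{j+1}$. So labels are unique, and a connected set containing labels $i<k$ meets $\gamma_j$ for all $i<j<k$. Its labels therefore form an interval. Let $n(E)$ be the number of labels in $E$. Every point has a neighborhood with at most two labels.

\textbf{Lemma 3.2.} \textit{For $\eps>0$ there are $k$ and $c>0$ with the following property. Let $J_1,\dots,J_k$ be compact path-connected sets on which $|v|\le s$, with disjoint pole-free neighborhoods $O_i$. Suppose that from any point of $J_i$ the diffusion hits any other point of $J_i$ before leaving $O_i$ with probability at least $\eps$. Let $L$ consist of two or three consecutive labels, and suppose each $J_i$ meets $\Omega_j\cap\{|v|\ge\eps s\}$ for each $j\in L$.}

\textit{Then three of the $J_i$ are joined, for each $j\in L$, by a tree that meets them only at its three ends. These trees are disjoint, and $|v|\ge cs$ on their parts inside the rectangle. In particular $|L|\neq3$, since $K_{3,3}$ is not planar.}

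\textit{Proof.} Let $z\in J_i$ and $|v(z)|=h>0$. Since $v$ vanishes somewhere on $J_i$, optional stopping shows that $z$ is joined within $O_i\cap\{|v|>\eps h/2\}$ to a point where $|v|>(1+\eps/2)h$. From there, move toward a pole within $\{|v|>(1+\eps/4)h\}$. If we meet some $J_{i'}$, repeat the procedure.

Starting with $h\ge\eps s$, there are at most $C(\eps)$ repetitions. So each $J_i$ is joined to block $j$ by a curve in $\Omega_j$ that meets at most $C(\eps)$ of the sets. For large $k$, choose three indices whose curves avoid one another's sets. Start each curve at its last visit to its own set, and connect the endpoints in each block outside the rectangle. \hfill$\square$

\textbf{Lemma 3.3.} \textit{If $5B$ contains no pole and $n(5B)\le2$, then $\sup_{2B}|v|\le C\sup_B|v|$.}

\textit{Proof.} There is a continuum in $3B$ of diameter at least $\rho$ on which $|v|\ge\frac12\sup_{2B}|v|$. Join it to the closure of $\frac14B$ by $k$ curves as in (P2a). Mark points on them at spacing at most $\rho'=\eta\rho/10$.

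The numbers $\sup_{B(z,\rho')}|v|$, for marked $z$, are bounded in number. Fix a small $\delta$. If the asserted ratio is large enough, then none of these numbers lies in some interval $[\delta s,s]$ with $\sup_B|v|<\delta s<s<\frac12\sup_{2B}|v|$. Let $z_i$ be the first point on curve $i$ whose number exceeds $s$. Then $|v|\le\delta s$ on that curve up to $z_i$.

Run the diffusion from $z_i$ until it leaves $B(z_i,2\rho')\cap\{|v|<s\}$. By (P1), it stops at $|v|=s$ with probability at least $c$. The mean of the stopped value is at most $\delta s$ in modulus. So both signs occur with modulus at least $\eps s$, where $\eps$ is independent of $k$ and $\delta$. Let $J_i$ consist of two curves from $z_i$ to such points, inside that set.

Lemma 3.2 gives two trees. The closure of $\frac14B$ and the initial parts of the curves give a third. It is disjoint from the other two if $\delta$ is small. This draws $K_{3,3}$ in the plane. \hfill$\square$

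\subsection{Counting tiles}

Let $r(x)$ be the largest radius for which $B(x,r(x))$ has no pole and at most two labels. It is $1$-Lipschitz and positive off $P$. Fix a small absolute constant $\kappa$ and put
$$b(x)=B(x,\kappa r(x)),\qquad U(x)=\log\sup_{b(x)}|v|,\qquad M(B)=\sup_BU.$$
Let $V(x)$ be a label present in $b(x)$. By Lemma 3.3 and connectedness, $U$ is finite off $P$, and
\begin{equation}
|U(x)-U(x')|\le C,\quad|V(x)-V(x')|\le1\qquad\text{if }d(x,x')\le10\kappa r(x).
\end{equation}
Moreover,
\begin{equation}
\sup_{b(x)\cap\Omega_j}|v|\ge ce^{U(x)}\qquad\text{for }x\in\Omega_j.
\end{equation}
Indeed, suppose $v(x)>0$. For $y\in\frac12b(x)$ with $v(y)<0$, (P1) gives $0<v(x)\le cv(y)+\sup_{b(x)}v^+$. Now apply Lemma 3.3.

Choose a family of balls $b(x)$, called \textit{tiles}, whose halves cover $D\setminus P$ and whose tenths are disjoint. Tiles are \textit{adjacent} if they meet. We evaluate $U$ and $V$ on a tile at its center. Write
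$$t(m)=m^{1/(Q-1)},\qquad\text{so that}\quad m\,t(m)=t(m)^Q.$$
Call $E\subset3B$ \textit{$\eps$-thick} if its $\frac12$-dimensional Hausdorff content is at least $\eps\rho^{1/2}$.

\textbf{Lemma 3.4.} \textit{Let $B$ be clear.}

\textit{(a) If $m\ge C$ curves, lying in distinct sets $\Omega_j$, cross $3B\setminus B$, then together they meet at least $c\,m\,t(m)$ tiles.}

\textit{(b) Let $g$ be a function on the tiles meeting $AB$ that changes by at most $C$ between adjacent tiles. Suppose $g=0$ on the tiles meeting one $\eps$-thick set and $g=t$ on those meeting another. Then at least $c_\eps t^Q$ tiles have a neighbor with a different value.}

\textit{Proof.} (a) Discard the boundedly many curves that meet a tile of radius above $\rho/100$ in $3B$. Take a cutoff $\chi$ for $\frac54B\subset\frac52B$. By (P3), $\sum_b\mathfrak m\langle\chi\rangle(Ab)^{1/Q}\ge c$ along each remaining curve. Each tile meets at most two curves, and the balls $Ab$ have bounded overlap. Sum over the curves and apply H\"older's inequality.

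(b) Interpolate $g$ by a partition of unity subordinate to the tiles. By (P3), the result $\tilde g$ has energy at most $C$ on each tile being counted, and zero on the others. We now use the chaining argument of [HK]. On one of the two sets, $|\tilde g-\tilde g_B|\ge t/2$. By telescoping, each point $x$ of that set has a radius $s\le C\rho$ with $\mathfrak m\langle\tilde g\rangle(B(x,s))\ge ct^Q(s/\rho)^{1/2}$. The $5r$-covering lemma shows that the energy is at least $c_\eps t^Q$. \hfill$\square$

A \textit{$(t,m)$-box} is a set $\{|U-U_0|\le t,\ |V-V_0|\le m\}$.

\textbf{Lemma 3.5.} \textit{For $t,m\ge1$, a $(t,m)$-box contains at most $Ctm$ centers $x$ of tiles with $r(x)\le\dist(x,P)/10$.}

For a clear ball $B$, the last condition excludes only boundedly many tiles meeting $AB$.

\textit{Proof.} Let $x$ be such a center. The ball $B(x,2r(x))$ contains three consecutive labels within $2$ of $V(x)$. Each is carried by a continuum of diameter at least $r(x)$ in $B(x,3r(x))$. Join the closure of $b(x)$ to each continuum by $k$ curves as in (P2a). There are two cases.

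\textit{Case 1. For each of the three labels, $r\ge\eta r(x)/10$ along one of its curves.} Let $J$ be the closed union of $b(x)$, these three curves, and the balls $b(\cdot)$ at their ends. Let $O=\bigcup_{z\in J}b(z)$. By (3.1), (3.2) and (P1), these sets satisfy the hypotheses of Lemma 3.2 with $s\asymp e^{U(x)}$. On $O$ the function $r$ is comparable to $r(x)$, so each $O$ meets boundedly many others. Hence boundedly many tiles of this kind share the three labels and the integer part of $U(x)$. Their total number is at most $C_ktm$.

\textit{Case 2. For some label, all $k$ curves reach a point where $r=\eta r(x)/10$.} The first such points lie in $k$ distinct tiles, which we call children of $b(x)$. Their values of $U$ and $V$ are within $C_k$ of those at $x$, and they satisfy the distance condition. A child determines $r(x)$ up to an absolute factor, and $x$ up to distance $5r(x)$. So it has at most $C_0$ parents, with $C_0$ independent of $k$.

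Take $k\ge2C_0$. The number $\mathcal N(t,m)$ in question then satisfies
$$\mathcal N(t,m)\le Ctm+\tfrac12\mathcal N(t+C,m+C).$$
Only finitely many tiles satisfy the distance condition, because $r=\dist(\cdot,P)$ near $P$. Iteration proves the lemma. \hfill$\square$

\textbf{Lemma 3.6.} \textit{If $B$ is clear and $E\subset B$ is $\eps$-thick, then $\sup_EU\ge M(B)-C_\eps t(n(AB))$. Also, $B$ contains a segment of length $c\rho$ on which $U\ge M(B)-Ct(n(AB))$.}

\textit{Proof.} If $\kappa r\ge\rho/2$ somewhere in $B$, use (3.1). Otherwise $|v|\ge e^{M(B)-1}$ on a continuum in $3B$ of diameter at least $\rho$. Put $t=M(B)-\sup_EU$. Apply Lemma 3.4(b) to a truncation of $U$, and compare with Lemma 3.5. For large $t$ this gives $t^Q\le C_\eps t\,n(AB)$.

For the second assertion, take a cell of size $c\rho$ in $B$. It contains the vertical segments over a middle-thirds Cantor set. A set meeting all of them is $c$-thick, since $\log2/\log3>1/2$. Apply the first assertion to a sublevel set of $U$. \hfill$\square$

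\textbf{Lemma 3.7.} \textit{For $\eps>0$ there is $k$ with the following property. Let $B_1,\dots,B_k$ be clear balls of radius $\rho$ with disjoint dilates $A^2B_i$. Suppose each contains a continuum $E_i$ of diameter at least $\eps\rho$, and all $E_i$ lie in one $(t(m),m)$-box, where $m\ge k$. Then $n(B_i)\le10m$ for some $i$.}

\textit{Proof.} Put $t=t(m)$ and suppose $n(B_i)>10m$. We find $c_\eps mt$ tiles near $B_i$ in the concentric $(5t,5m)$-box. By Lemma 3.5, this cannot happen for $k$ different indices.

Let $\mathcal C$ be the set of tiles reachable from $E_i$ through adjacent tiles that meet $AB_i$ and satisfy $|U-U_0|\le3t$.

Suppose $|V-V_0|\ge3m$ somewhere on $\mathcal C$. Then $\mathcal C$ contains $m$ labels within $3m$ of $V_0$. From each, follow a curve in the corresponding $\Omega_j$ toward a pole, until it leaves $6AB_i$ or $|U-U_0|$ exceeds $4t$. A curve of the second kind meets at least $ct$ tiles, by (3.1). If at least half of the curves are of the first kind, apply Lemma 3.4(a) instead.

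Otherwise, use a label of $B_i$ at distance more than $4m$ from $V_0$. It is carried by a continuum in $3B_i$ of diameter at least $\rho$, which meets no tile of $\mathcal C$. Apply Lemma 3.4(b) with $g=\min\{(|U-U_0|-t-C)^+,t\}$ on $\mathcal C$ and $g=t$ elsewhere. \hfill$\square$

\subsection{Distortion estimates}

\textbf{Theorem 3.8.} \textit{There is $\beta>0$ such that, for every fan of width $N$ and every clear ball,}
$$n(2B)\le Cn(B),\qquad n(B)\ge c\rho^\beta N.$$

\textit{Proof.} A given label of $2B$ is carried by a continuum in $3B$ of diameter at least $\rho$. Join the closure of $\frac14B$ to it by $k$ curves as in (P2a). Mark points on them at spacing at most $\rho'=\eta\rho/A^4$.

Given $m\ge n(B)$, call a marked point \textit{reached} if $n(B(z,A\rho'))\le m$ holds at that point and at all earlier points $z$ of its curve. The initial points are reached. Apply Lemma 3.6 successively to small balls in $\frac14B$ and along the curves. It shows that the balls $B(z,\rho')$, for reached $z$, contain segments of length $c\rho'$ that all lie in one $(t(C_km),C_km)$-box.

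Apply Lemma 3.7 to the balls $B(z,2A\rho')$ around the last reached points. Its parameter $\eps$ does not depend on $k$, so $k$ can be fixed in advance. We find that replacing $m$ by $10C_km$ makes one more point reached. After boundedly many steps the end of some curve is reached. So the given label is within $Cn(B)$ of a label of $B$.

For the second inequality, note that at least $N$ of the curves $\gamma_j$ cross fixed small spheres around the $p_l$. Thus some clear ball of fixed radius has at least $cN$ labels. Now use the first inequality and (P2c). \hfill$\square$

For each label $j$ we construct a \textit{ridge}. This is a simple arc from $y_j$ to block $j$, on which $|V-j|\le2$, and such that $U(x')\ge U(x)-C$ whenever $x'$ comes after $x$.

From a point of $\Omega_j$ where $|v|=s$, move toward a pole within $\{|v|>s/2\}$. As soon as $e^U$ exceeds $Cs$, use (3.2) to pass, within $b(\cdot)$, to a point of $\Omega_j$ where $|v|\ge ce^U\ge2s$, and restart. The process ends since $v$ is bounded. Erase loops. The ridge runs between $\gamma_{j-2}$ and $\gamma_{j+2}$, so it meets every connected set that contains both labels $j\pm3$.

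\textbf{Proposition 3.9.} \textit{There are $a,\beta>0$ such that the following hold for a clear ball with $n(B)\ge C$. Put $t=t(n(B))$.}
\begin{itemize}
\item[(i)] \textit{Along a piece of a ridge in $2B$ of diameter at least $\rho/10$, $U$ increases by at least $ct$.}
\item[(ii)] \textit{At every point of a ridge in $B$, $U\ge M(B)-Ct$.}
\item[(iii)] \textit{A ball $B'\subset B$ of radius $\eps\rho$ satisfies}
$$n(B')\le C\eps^an(B)+C,\qquad\sup_{B'}|v|\ge c\eps^\beta e^{M(B)-Ct}.$$
\end{itemize}

\textit{Proof.} (i) If the increase is $s$, the piece lies in an $(s+C,2)$-box. Apply Lemma 3.7 to $k$ small balls centered on it, and then Theorem 3.8.

(ii) The part of the ridge before $x$ contains a continuum in $2B$ of diameter at least $\rho/2$ on which $U\le U(x)+C$. Apply Lemma 3.6 and Theorem 3.8.

(iii) Suppose $n(2^{-L}B)\ge n(B)/2$. Some ridge meets $2^{-L}B$ and then crosses $L$ annuli in $B$. By (i) it gains at least $cLt$, so (ii) gives $L\le C$. Iterating proves the first bound.

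Next apply Lemma 3.6 to the dyadic balls around the center of $B'$. By the first bound, the losses add up to at most $Ct+C\log(1/\eps)$. This bounds $M(\frac12B')$ from below. Lemma 3.3 converts it into the stated bound for $\sup_{B'}|v|$. \hfill$\square$

\textbf{Corollary 3.10.} \textit{There is $\eps>0$ such that, for $P\subset I_1$ and $Z\subset I_2$ with $|P|=|Z|=N$, we have $\int f\,d\mu\le CN^{-\eps}$. Also $f=O(N^{-\eps})$ uniformly on compact subsets of $D\setminus\bar I$.}

\textit{Proof.} Pick $a\in I_1\setminus P$ and consider the fan $v=G^\alpha(a,\cdot)$. With $\rho=CN^{-1/\beta}$, every clear ball of radius $\rho$ has at least five labels. Let $B=B(x,\rho)$, let $L$ be a large constant, and suppose $LB$ is clear. We show that $f(x)\le C(L\rho)^\theta$. This suffices, since $f$ is bounded and the $\rho$-neighborhood of $\partial D$ has measure at most a positive power of $\rho$.

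Suppose not. By (2.2), $G^\alpha(x,\cdot)$ and $G^\alpha(\cdot,x)$ do not vanish on $4LB$. By (P1) they are at least $cf(x)$ on $LB$. So (2.2) gives $f(x')\ge cf(x)$ for $x'\in LB$. Repeating the argument at $x'$ gives $G^\alpha(x',\cdot)\ge cf(x')$ on $B$, with $c$ independent of $L$.

Every ball of radius $\rho$ in $LB$ contains a zero of $v$. By (P1), $\sup_{LB}|v|\ge e^{cL}\sup_B|v|$. So for large $L$ we can choose $x'\in LB$ such that
$$v_s=v-\frac{s\,v(x')}{1+sf(x')}\,G^\alpha(x',\cdot)$$
has constant sign on $B$ for large $s$.

But $v_s$ is the function $G^\alpha(a,\cdot)$ for the potential $q+s\delta_{x'}$. By Lemma 2.1 it has labels $0,\dots,N$, with the same points $y_j$. The curves $\gamma_j$ persist under small changes of $s$, and $v_s(z)$ changes sign at most once as $s$ increases. Hence the label of a point changes by at most one. At least three labels remain in $B$, a contradiction. \hfill$\square$

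\section{The mixed kernel}

In this section $G_1=G_2$ on $I\times I$.

\textbf{Theorem 4.1.} \textit{Let $O\subset D$ be open, with closure disjoint from $\partial D$. If the arcs $I_l$ are short enough, there is a continuous function $\Psi(x,y)$, defined for $x\in O$ and $y\in D\setminus\{x\}$, that is a $q_1$-solution in $x$, a $q_2$-solution in $y$, and equals $G_1(x,y)$ for $y\in I$.}

\subsection{A lattice of fans}

Fix a dense sequence of distinct points in each $I_l$. For $\xi\in\mathbb Z^3$, put the first $|\xi_l|$ points of the $l$th sequence in $P(\xi)$ if $\xi_l>0$, and in $Z(\xi)$ if $\xi_l<0$.

The points with $\xi_1+\xi_2+\xi_3=1$ form a triangular lattice. Each carries a fan $v_\xi=[P(\xi)|\cdot Z(\xi)]_{q_2}$ of width $N=|Z(\xi)|$. The points of a given width form a hexagonal cycle. Write $t_N=t(N)$.

Let $\Phi_\xi$ be the kernel $\Phi^\alpha$ of the circular pair belonging to $\xi-e_1$. If $\xi,\xi'$ are adjacent, then $\xi-e_i=\xi'-e_j$ for some $i,j$. So Lemma 2.2 gives
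\begin{equation}
\Phi_\xi-\Phi_{\xi'}=u\otimes v_\xi+u'\otimes v_{\xi'},\qquad|uv_\xi|\le C,\quad|u'v_{\xi'}|\le C.
\end{equation}

Let $B$ be clear with $n(B)\ge C$. Then
\begin{equation}
\sup_B|u|\cdot\sup_B|v_\xi|\le Ce^{Ct(n(B))}.
\end{equation}
To see this, fix $x\in B$ and maximize $(\rho-d(x,z))^\beta|u(z)|$ over $z\in B(x,\rho)$. Let $\eps\rho=\rho-d(x,z)$ at the maximum. By H\"older continuity, $|u|\ge\frac12\eps^{-\beta}|u(x)|$ on $B(z,c\eps\rho)$. Apply Proposition 3.9(iii) to this ball and use $|uv_\xi|\le C$.

Fix distinct $x_0,y_0\notin\bar I$, and let $B_x,B_y$ be the balls of radius $\delta$ around them. For a fan put
$$h(v)=\log\sup_{B_y}|v|-\log\sup_{B_x}|v|.$$
If the balls share seven labels, some ridge visits both. Between the visits $U$ increases by at least $2c_0t_N$, by Theorem 3.8 and Proposition 3.9(i). Here $c_0>0$ is independent of $\delta$.

By Proposition 3.9(iii), we can fix $\delta$ so small that the errors $Ct(n(B_x))$ and $Ct(n(B_y))$ are below $c_0t_N/10$ for large $N$. We call such a pair of balls \textit{small}. Parts (ii) and (iii) then give
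\begin{equation}
|h(v)|\ge c_0t_N\quad\text{if the balls share seven labels}.
\end{equation}
Moreover, $h(v)<0$ exactly when the ridge visits $B_y$ first.

\textbf{Lemma 4.2.} \textit{Let $\xi,\xi'$ be adjacent and $N$ large. The labels given by $v_\xi$ and $v_{\xi'}$ to a point outside $\bar I$ differ by at most $C_1$. If a small pair of balls shares $2C_1+20$ labels of $v_\xi$, then $h(v_\xi)$ and $h(v_{\xi'})$ have the same sign.}

\textit{Proof.} Both fans lie in the two-dimensional space $\mathcal V$ of functions with poles in $P^*$ that vanish on $Z^*$. Here $(P^*,Z^*)$ belongs to $\xi+e_j=\xi'+e_i$. Write $|Z^*|=m$ and $|P^*|=m+2$. Let $a,a'$ be the extreme poles and put $\chi(w)=(-1)^{m+1}w(a)w(a')$.

Every nonzero $w\in\mathcal V$ is a limit of fans with poles in $P^*$ and width $m$ or $m+1$. Indeed, by Lemma 2.1, $w$ has finitely many zeros on the arc complementary to the poles, and we can perturb its values on $Z^*$ freely. So we can create a sign change near each point of $Z^*$, two where $w$ had none, and make $\chi\ne0$. There are then at least $m$ sign changes on that arc and at most $m+1$ along $P^*$. The first number is at most the second, by planarity. They have the same parity, so they are equal.

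Suppose $w(x)\ne0$, and join $x$ within $\{w\ne0\}$ to the $i$th pole, counting from $0$. All such fans near $w$ give $x$ a label within $2$ of $i$.
\begin{itemize}
\item If $\chi(w)>0$, they have width $m+1$ and the label is exactly $i$.
\item If $\chi(w)<0$, then $w$ is itself a fan of width $m$. Its curves $\gamma_j$ persist, so the label is again locally constant.
\end{itemize}

The form $\chi$ is not identically zero, since it is positive on a member with $m+1$ zeros on the complementary arc. So along the segment from $v_\xi$ to $v_{\xi'}$, $\chi$ vanishes at most twice and $w(x)$ at most once. Near a parameter where $w(x)=0$, follow a nearby point instead of $x$. By Proposition 3.9(iii), a small enough ball around $x$ has at most $C$ labels for all these fans, and $w$ does not vanish identically on it. Thus the label changes by a bounded amount along the whole segment.

Under the second hypothesis, (4.3) therefore holds along the whole segment, by passage to the limit. Since $h$ is continuous, it keeps its sign. \hfill$\square$

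Assign a \textit{state} to each $\xi$ with $N$ large. If $B_x$ and $B_y$ share at least $2C_1+20$ labels, the state is $+$ or $-$, the sign of $h(v_\xi)$. Otherwise it is $\mathsf L$ or $\mathsf R$, according as the label interval of $B_y$ lies to the left or right of that of $B_x$. Both intervals have length at least $cN$. By Lemma 4.2, adjacent points never have \textit{opposite} states, meaning $\{+,-\}$ or $\{\mathsf L,\mathsf R\}$.

By (4.1)--(4.3), if $\xi,\xi'$ are adjacent and both have state $-$, then
\begin{equation}
|\Phi_\xi-\Phi_{\xi'}|\le Ce^{-c_0t_N/2}\quad\text{on }B_x\times B_y.
\end{equation}

\subsection{The states near the arcs}

\textbf{Lemma 4.3.} \textit{There are $\eps,\delta_1>0$ such that the following holds if the arcs are short enough. Let $x_0\in O$ and $\delta_1<d(y_0,p_l)<2\delta_1$. For sufficiently small $\delta$ and large $N$:}
\begin{itemize}
\item[(a)] \textit{the state is $\mathsf L$ on one of the two arcs of the hexagon where $|\xi_l|<\eps N$, and $\mathsf R$ on the other;}
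\item[(b)] \textit{the state is not $-$ when $\xi_l\ge\eps N$;}
\item[(c)] \textit{the state is not $+$ when $\xi_l\le-\eps N$, and in this sector $|\Phi_\xi-\Phi_{\xi'}|\le Ce^{-t_N}$ on $B_x\times B(p_l,2\delta_1)$ for adjacent points.}
\end{itemize}

\textit{Proof.} We first choose $\eps$ so that no ridge with label within $4\eps N$ of $0$ or $N$ meets $O$. Let $\Xi\subset D\setminus\partial D$ be the boundary of a slightly smaller rectangle that surrounds $\bar O$.

Suppose such a ridge passes through $z\in O$. Close it, outside the rectangle, to a Jordan curve enclosing the side with few labels. The curve $\Xi$ separates $z$ from the added arc. So some arc of $\Xi$ inside the Jordan curve joins the part of the ridge before $z$ to the part after $z$.

Fix a small $\rho$. If $\eps$ is small compared with $\rho^\beta$, Theorem 3.8 shows that every ball of radius $\rho$ centered on this arc has too many labels to miss the ridge. By connectedness, one such ball meets both parts. By Proposition 3.9(ii) and (iii), $U$ changes by at most $Ct(C\rho^aN+C)$ between the two visits. By (i), it increases by at least $ct_N$ near $z$. This is a contradiction for small $\rho$.

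Now fix a small $\delta_0$. Consider clear balls whose radius and distance from $p_l$ are both comparable to a given $\rho\le\delta_0$. Since there are only $N+1$ labels, Lemma 3.6 and (P2b) show that $M$ varies by at most $Ct_N$ among them. By Proposition 3.9(iii), for large $N$ these values are within $Ct_N$ of $\log\sup_{B_x}|v_\xi|$ when $\rho=\delta_0$. They are within $Ct_N$ of $\log\sup_{B_y}|v_\xi|$ when $\rho=\delta_1$.

On the other hand, suppose at least $\eps N/2$ ridges cross the annulus between radii $3\delta_1$ and $\delta_0$. By Theorem 3.8, all the above balls in it have at least $c\eps N$ labels. By Proposition 3.9(i), each crossing increases $U$ by at least
$$c_\eps t_N\log(\delta_0/\delta_1).$$
Choose $\delta_1$ so that this is much larger than the errors $Ct_N$. Take the arcs much shorter than $\delta_1$.

If $\xi_l\ge\eps N$, that many ridges end in $I_l$. Hence $h>0$, which is (b). If $\xi_l\le-\eps N$, ridges start in $I_l$ instead. By the maximum principle, $|v_\xi|$ on $B(p_l,2\delta_1)$ is then smaller than $\sup_{B_x}|v_\xi|$ by a factor $e^{-Ct_N}$, with $C$ as large as we wish. With (4.1) and (4.2), this gives (c).

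If $|\xi_l|<\eps N$, then $B(p_l,3\delta_1)$ has at most $3\eps N$ labels. Otherwise a ridge with neither end in $I_l$ would cross the annulus inward and then outward, contradicting Proposition 3.9(ii) at radius $\delta_0$. This ball meets a boundary gap between the poles and the zeros, so it contains an extreme label. That label is $N$ on one of the two arcs of the hexagon and $0$ on the other. By the choice of $\eps$, the labels of $B_x$ are more than $3\eps N$ away from both extremes. This proves (a). \hfill$\square$

\subsection{Proof of Theorem 4.1}

For an oriented lattice edge $e$, put $\omega(e)=1$ if it goes from state $\mathsf L$ to state $-$. Put $\omega(e)=-1$ for the reverse, and $\omega(e)=0$ otherwise. When $\omega(e)\ne0$, let $\xi(e)$ be the endpoint with state $-$. Summing around the hexagon of width $N$, define
$$w_N=\sum_e\omega(e),\qquad S_N=\sum_e\omega(e)\Phi_{\xi(e)}.$$

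A lattice triangle contains no opposite states, so it carries at most two states. Around it, the first sum is zero. The second is zero or a difference of the kind in (4.4). There are $O(N)$ triangles between consecutive hexagons. Hence $w_N$ is eventually a constant $w$, and $S_N$ converges uniformly on $B_x\times B_y$ to a function $S$. This function is a $q_1$-solution in $x$ and a $q_2$-solution in $y$.

The values of $w$ and $S$ do not depend on the small pair of balls. It suffices to compare two nested pairs. Take two copies of the lattice, one with the states of each pair, and join points in different copies if they are equal or adjacent. Joined points never have opposite states, by Lemma 4.2 and the description of the sign of $h$ by ridges. The triangle argument on the band between two copies of a hexagon proves the claim.

Thus $w$ is locally constant, and $S$ is well defined for distinct $x,y\notin\bar I$.

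Take $x_0,y_0$ as in Lemma 4.3. The arc $\xi_l\le-\eps N$ leads from $\mathsf L$ to $\mathsf R$, or back, without meeting $+$. The rest of the hexagon does not meet $-$. So $w=\pm1$. Since $D\setminus(\bar I\cup\{x_0\})$ is connected, this holds for all $y_0$. Put $\Psi=wS$.

By Lemma 4.3(c), the kernels $\Phi_\xi$ in the sector $\xi_l\le-\eps N$ converge to a common limit on $B_x\times B(p_l,2\delta_1)$, faster than any power of $N$. This limit equals $\Psi$ when $\delta_1<d(y,p_l)<2\delta_1$. We use it to define $\Psi$ on the whole ball. These kernels have no poles in that ball as functions of $y$. They equal $G_1(x,y)$ at the first $|\xi_l|$ points of the dense sequence in $I_l$. So $\Psi$ has all the required properties. \hfill$\square$

\section{Cutting along a mirror}

A \textit{mirror} $\Gamma$ is the intersection of $\SC$ with one of its four axes of symmetry, or the common side of the two cells of a domino. Let $\sigma$ be the reflection and $D^\pm$ the closed halves.

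The energy splits as $\E=\E^-+\E^+$. In a domino these are the energies of the cells. In $\SC$ we restrict the energy measure, counting $\Gamma$ with weight $\frac12$. By locality, each part depends only on the restriction to that half, and functions on the halves that agree on $\Gamma$ can be glued. On $H=\F|_\Gamma$, let $\Lambda_i^\pm$ be the trace of $\E_{q_i}^\pm$. Then $\Lambda_i^-+\Lambda_i^+$ is a Hilbert norm with reproducing kernel $G_i|_{\Gamma\times\Gamma}$.

\textbf{Theorem 5.1.} \textit{Let $\Sigma$ be a finite union of closed arcs of $\partial D$ that contains some arc together with its mirror image. If $G_1=G_2$ on $\Sigma\times\Sigma$, then $G_1=G_2$ on $(\Sigma\cup\Gamma)^2$, and $\Lambda_1^\pm=\Lambda_2^\pm$.}

We take the three arcs in $\Sigma$, with closures off $\Gamma$. Renumbering if necessary, let $I_1\subset D^-$ and $I_2=\sigma I_1$.

\subsection{A bounded transplantation}

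\textbf{Lemma 5.2.} \textit{For $i=1,2$, the functions $G_i(a,\cdot)|_\Gamma$, $a\in I_1$, span a dense subspace of $H$. The map $G_2(a,\cdot)|_\Gamma\mapsto G_1(a,\cdot)|_\Gamma$ extends to a bounded invertible operator $T$ on $H$. The same holds for $I_2$, with an operator $T'$.}

\textit{Proof.} Let $(a_n)$ be a dense sequence of distinct points in $I_1$, and let $P$ consist of the first $N$. Let $q$ be $q_1$ or $q_2$. For $\varphi\in H$, let $\ell_n(\varphi)$ and $\ell_n'(\varphi)$ be the values at $a_n$ and $\sigma a_n$ of the $q$-solution off $\Gamma$ with trace $\varphi$. The functional $\ell_n$ is represented by $G_q(a_n,\cdot)|_\Gamma$. In the dual inner product,
$$\langle\ell_m,\ell'_n\rangle_q=G_q(a_m,\sigma a_n),$$
and this is the same for $q_1$ and $q_2$.

Base (2.3) at the constant potential $1$. For a potential $p$, put $\Delta(p)=\D_{\emptyset,\emptyset}((p-1)\mu)$. Let $\Delta_0(p)$ be the same determinant with a Dirichlet condition on $\Gamma$. Put $d_N=[P|\sigma P]_1$. Write $\approx$ for equality up to a factor $1+O(N^{-\eps})$. By (2.1) and Corollary 3.10,
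\begin{equation}
\Delta(p)\,[P|\sigma P]_p\approx d_N.
\end{equation}
The same expansion shows that the function $f$ for the potential $p$ is $O(N^{-\eps})$ on $\Gamma$.

Let $q^\pm$ be the symmetric potential that equals $q$ on $D^\pm$. If one of them vanishes, work with $q+s$ and let $s\downarrow0$ in (5.2) below; the errors are uniform in $s$. For the potential $q^-$ we have $\ell_n'=\ell_n$. Hence $\det\langle\ell,\ell\rangle_{q^-}=[P|\sigma P]_{q^-}$. Also, on $\Gamma$ the corresponding function $f$ is the diagonal of the reproducing kernel of $\bigcap_{n\le N}\ker\ell_n$. So on this subspace
$$\|\varphi\|_\infty^2\le CN^{-\eps}\|\varphi\|_H^2.$$
This proves density.

Regard the $\ell_n$ as functionals on $\F$. By the last bound and the maximum principle, the $\E_1$-reproducing kernel of their common kernel is uniformly within $O(N^{-\eps})$ of the Green's function killed on $\Gamma$. Apply (2.3) and Schur's formula with these functionals in place of points. Keeping the $\ell_n$ fixed, we get for any potential $p$
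$$\Delta(p)\det\langle\ell,\ell\rangle_p\approx\Delta_0(p)\det\langle\ell,\ell\rangle_1.$$
Use this with $p=q$ and $p=q^-$, and argue likewise for $\ell'$. With (5.1), we obtain
\begin{equation}
\Delta(q)\det\langle\ell,\ell\rangle_q\approx d_N\frac{\Delta_0(q)}{\Delta_0(q^-)},\qquad
\Delta(q)\det\langle\ell',\ell'\rangle_q\approx d_N\frac{\Delta_0(q)}{\Delta_0(q^+)}.
\end{equation}
The Dirichlet condition decouples the halves, so $\Delta_0(q)^2=\Delta_0(q^-)\Delta_0(q^+)$. Therefore
$$\det\langle\ell,\ell'\rangle_q^2\approx\det\langle\ell,\ell\rangle_q\det\langle\ell',\ell'\rangle_q.$$
The ratio of the two sides is the product of the squared cosines of the principal angles between the two $N$-dimensional spans. So all these angles are $O(N^{-\eps/2})$. By Lemma 2.1, none is ever a right angle.

Let $e_n\in\ell_n+\operatorname{span}(\ell_1,\dots,\ell_{n-1})$ be orthogonal to $\ell_1',\dots,\ell_{n-1}'$. Its coefficients are the same for $q_1$ and $q_2$. The cosine of the angle between $\operatorname{span}(e_1,\dots,e_n)$ and $\operatorname{span}(e_{n+1},e_{n+2},\dots)$ is less than $1$, and is $O(n^{-\eps/2})$.

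Split a finite sum $\sum c_ne_n$ into dyadic blocks, and bisect the $k$th block $k$ times. Since $\sum_kk2^{-k\eps/2}<\infty$,
$$\Big\|\sum c_ne_n\Big\|^2\asymp\sum c_n^2\|e_n\|^2\asymp\sum c_n^2\,d_n/d_{n-1}.$$
The last step uses (5.2), since $\|e_n\|$ is comparable to the distance from $\ell_n$ to the span of its predecessors. The right side is the same for $q_1$ and $q_2$. So $T$ is bounded and invertible. \hfill$\square$

\subsection{Proof of Theorem 5.1}

Given $O$, shorten the arcs so that Theorem 4.1 applies.

\textbf{Step 1.} \textit{For $y\in D^-\setminus\Gamma$, the function $\Psi(\cdot,y)$ agrees on $O\cap D^+$ with the $q_1$-solution whose trace on $\Gamma$ is $T(G_2(y,\cdot)|_\Gamma)$. The same holds with the halves exchanged and $T'$ in place of $T$.}

Fix $x\in O\cap D^+\setminus\Gamma$. Take a cutoff $\chi$ supported in $D^+\setminus\Gamma$ and equal to $1$ near $x$. The functional $u\mapsto\E_{q_2}((1-\chi)\Psi(x,\cdot),u)$ is continuous on $\F$ and depends only on $u|_{D^+}$. It sends $G_2(y,\cdot)$ to $\Psi(x,y)$ for $y\in D^-$.

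On functions that are $q_2$-solutions in $D^+\setminus\Gamma$, it is thus a continuous functional of the trace $\varphi\in H$. For $\varphi=G_2(a,\cdot)|_\Gamma$ with $a\in I_1$, its value is $G_1(x,a)$. This is the value at $x$ of the $q_1$-solution with trace $T\varphi$. By density the same is true for all $\varphi$.

\textbf{Step 2.} \textit{$T=T'=\mathrm{Id}$, and $G_1=G_2$ on $(\Sigma\cup\Gamma)^2$.}

By Step 1 and Lemma 5.2, $\Psi(x,y)$ is bounded when $x$ and $y$ lie in opposite halves. By continuity, $\Psi(x,\cdot)$ is bounded for $x\in\Gamma\cap O$.

A bounded solution on $D\setminus\{x\}$ is a multiple of $G_2(x,\cdot)$. Indeed, subtract the multiple that makes its lower limit at $x$ zero. The difference is nonnegative. By Harnack's inequality and (P2b), it tends to zero on a sequence of spheres shrinking to $x$. So it vanishes.

Hence $G_1(x,\cdot)/G_2(x,\cdot)$ is constant on $I$. We may vary the third arc and $O$. By continuity,
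$$G_1(x,a)=\lambda(x)G_2(x,a)\qquad(x\in\Gamma,\ a\in\Sigma)$$
for a positive continuous $\lambda$. Thus $T$ and $T'$ are both multiplication by $\lambda$.

The inner products $\langle\ell_m,\ell_n'\rangle$ agree for $q_1$ and $q_2$. So multiplication by $\lambda$ is unitary between the two norms on $H$. Therefore $G_1(x,y)=\lambda(x)\lambda(y)G_2(x,y)$ on $\Gamma\times\Gamma$, and consequently
$$G_1^{\{y\}}(x,x)=\lambda(x)^2G_2^{\{y\}}(x,x).$$
Each $G_i^{\{y\}}(x,x)$ lies between $(R(x,y)^{-1}+\|q_i\|_{L^1})^{-1}$ and $R(x,y)$. Letting $y\to x$ in $\Gamma$ gives $\lambda(x)=1$.

\textbf{Step 3.} \textit{$\Lambda_1^\pm=\Lambda_2^\pm$.}

By Step 2, $\Lambda_1^--\Lambda_2^-=-(\Lambda_1^+-\Lambda_2^+)$. Let $H_i$ denote extension from $\Gamma$ as a $q_i$-solution. Then
\begin{equation}
(\Lambda_1^--\Lambda_2^-)(\varphi,\psi)=\int_{D^-}(q_1-q_2)H_1\varphi\,H_2\psi\,d\mu=\iint\varphi(x)\psi(y)\,d\tau.
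\end{equation}
Here $\tau$ is a signed average of products of two hitting distributions on $\Gamma$. These have no atoms, by (P1), since $\Gamma$ is uniformly perfect. So $\tau$ charges neither the diagonal nor any set $\{x\}\times\Gamma$.

Let $\varphi\in\F$ be supported in $O$. For $y\notin\operatorname{supp}\varphi$, put
$$\Theta(y)=\E^-_{q_1}(\varphi,\Psi(\cdot,y))-\E^-_{q_2}(\varphi,G_2(\cdot,y)).$$
This is a $q_2$-solution in $y$, because locally uniform convergence of solutions implies local convergence in energy.

If $y\in D^+\setminus\Gamma$, Steps 1 and 2 show that $\Theta(y)=(\Lambda_1^--\Lambda_2^-)(\varphi,G_2(\cdot,y))$. If $y\in D^-\setminus\Gamma$, we may replace $\E^-$ by $-\E^+$ in the definition of $\Theta$, since both functions are solutions near $\operatorname{supp}\varphi$. This gives the same formula.

So the $G_2$-potential of the measure $\int\varphi(x)\tau(dx,\cdot)$ is a solution off $\operatorname{supp}\varphi$. That measure is therefore carried by $\operatorname{supp}\varphi$. As $O$ and $\varphi$ are arbitrary, $\tau$ is carried by the diagonal and the two sets $\{x\}\times\Gamma$ with $x\in\Gamma\cap\partial D$. Hence $\tau=0$. \hfill$\square$

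\section{Recovering the potential}

The four mirrors cut each cell into eight \textit{triangles}. For a triangle $\T$, let $Y(\T)$ be its intersection with the two mirrors that bound it. The two parts of $Y(\T)$ are disjoint, since the axes cross in a hole. Define $\E^\T$ by restricting the energy measure of the cell, with weight $\frac12$ on $Y(\T)$. Call $\T$ \textit{neutral} if $\E^\T_{q_1}$ and $\E^\T_{q_2}$ have the same trace on $Y(\T)$.

\textbf{Lemma 6.1.} \textit{Let $D=\SC$, and let $\Sigma$ be the union of six of the eight half-sides of $\partial D$. If $G_1=G_2$ on $\Sigma\times\Sigma$, then all eight triangles are neutral.}

\textit{Proof.} Each reflection exchanges the half-sides in four pairs, so Theorem 5.1 applies to all four mirrors. Fix $\T$ and $Y=Y(\T)$. For $a\in\Sigma\setminus\T$, the functions $u_i=G_i(a,\cdot)$ agree on every mirror.

We claim that $\E^\T_{q_1}(\varphi,u_1)=\E^\T_{q_2}(\varphi,u_2)$ for all $\varphi\in\F$. We may assume that $\varphi$ is supported near one part of $Y$, where $\T$ coincides with a half $D^-$. If $a\notin D^-$, both sides equal $\Lambda_i^-(\varphi,u_i)$. Otherwise both equal $-\Lambda_i^+(\varphi,u_i)$. The claim follows from Theorem 5.1.

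As in (5.3), for fixed $\varphi$ the difference of the two traces on $Y$ is $\psi\mapsto\int\psi\,d\omega$, for a signed measure $\omega$ on $Y$. The claim says that the potential $G_2\omega$ vanishes on $\Sigma\setminus\T$.

Take either mirror bounding $\T$. In the open half opposite to $\T$, the function $G_2\omega$ is a solution that vanishes on one of the arcs of Lemma 5.2. By the density statement there, it vanishes on the mirror. So $G_2\omega=0$ on $Y$. Its energy is therefore zero, and $\omega=0$. \hfill$\square$

\textbf{Lemma 6.2.} \textit{If a triangle is neutral, so are the eight triangles of the next level that it contains.}

\textit{Proof.} After a similarity, $\T=\SC\cap\{0\le x_2\le x_1\le\frac12\}$. It consists of one half of each cell of the domino $D=\SC\cap([0,\frac23]\times[0,\frac13])$. Extend $q_1|_\T$ and $q_2|_\T$ to $D$ by the value $1$.

The closure of $D\setminus\T$ meets $\T$ exactly in $Y(\T)$. By neutrality, the two Green's functions of $D$ agree on this closure. Let $\Sigma$ be its intersection with $\partial D$. It consists of the left and right sides of $D$, the top of the left cell, and the right halves of the top and bottom of the right cell. So Theorem 5.1 applies with $\Gamma=\{x_1=\frac13\}$.

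The kernel on $(\Sigma\cup\Gamma)^2$ determines the functionals $\varphi\mapsto H_i\varphi(a)$ for $a\in\Sigma$. It also determines the Green's function killed on $\Gamma$ at points of $\Sigma$. Together with $\Lambda_i^\pm$, these determine the Green's function of the cell $D^\pm$ alone at points of $(\Sigma\cup\Gamma)\cap D^\pm$. In each cell this set contains six half-sides. Apply Lemma 6.1 to both cells. \hfill$\square$

\textit{Proof of Theorem 1.1.} We have $\Lambda_q(1)=0$ only for $q=0$, so we may assume that neither potential vanishes. Then $G_i$, restricted to $\partial\SC\times\partial\SC$, is the reproducing kernel of $\Lambda_{q_i}$. So the two restrictions agree. By Lemmas 6.1 and 6.2, every triangle of every level is neutral.

Let $\T$ have level $n$, and let $h_i$ be the $q_i$-solution in $\T$ that equals $1$ on $Y(\T)$. Neutrality and the identity (5.3) on $\T$ give
$$\int_\T(q_1-q_2)h_1h_2\,d\mu=0.$$
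By scaling, $h_i\to1$ uniformly as $n\to\infty$. Hence the averages of $q_1-q_2$ over the triangles of level $n$ tend to zero uniformly. These triangles form nested partitions, up to null sets, with diameters tending to zero. By martingale convergence, $q_1=q_2$ almost everywhere. \hfill$\square$

\textbf{Remark.} The proof uses only the Green's function on six half-sides. So Neumann to Dirichlet measurements on three sides of the square already determine a nonzero potential.

\end{document}
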